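\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rel}{Rel}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Defining relations of matrix invariants]{Defining relations of the invariants\\ of any number of $3\times3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{nd}$ be the algebra of invariants of $d$ matrices of size $n\times n$ under simultaneous conjugation, in characteristic zero. Presentations of $C_{3d}$ with relations of optimal degree were known for $d\le3$, by computer calculation. We give one for every $d$, and show that the largest degree of a minimal relation is exactly $12$ for all $d\ge2$. This proves the case $n=3$ of a conjecture of Hoge. For $n=4$ the largest degree is $20$ or $21$. For general $n$ we obtain an upper bound $n^3/3+O(n^2)$, independent of $d$. We also show that Hoge's conjecture implies Kuzmin's conjecture on nil algebras.
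\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero and let $C_{nd}=K[M_n^d]^{GL_n}$. Choose a minimal homogeneous generating set and write $C_{nd}=S/\mathfrak a$, where $S$ is the graded polynomial algebra on that set. The graded space of \emph{minimal relations} is
\[
\Rel(C_{nd})=\mathfrak a/S_+\mathfrak a .
\]
Up to isomorphism it does not depend on the chosen generators. Let $r(n,d)$ be its top degree, or $0$ if there are no relations. Degree always means degree in the matrix entries.

\subsection*{Classical results that we use}
Let $A=K\langle x_1,\dots,x_d\rangle$, and let $B\subset A$ be the span of the nonempty words. Write $|w|$ for the length of a word $w$. Let $T$ be the polynomial algebra on symbols $\Tr(w)$ of degree $|w|$, one for each nonempty word up to rotation. Extend $\Tr$ linearly to $B$. For $a_1,\dots,a_k\in B$ put
\[
F_k(a_1,\dots,a_k)=\sum_{\tau\in S_k}\sgn(\tau)
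\prod_{\text{cycles }(i_1\dots i_l)\text{ of }\tau}\Tr(a_{i_1}\cdots a_{i_l}).
\]
We write $\tr(a)\in C_{nd}$ for the trace of $a$ evaluated at $d$ generic $n\times n$ matrices.

\begin{enumerate}
\item[(I)] (Procesi \cite{P}, Razmyslov \cite{R}.) The map $T\to C_{nd}$, $\Tr(w)\mapsto\tr(w)$, is onto. Its kernel $J_n$ is generated as an ideal by the elements $F_{n+1}(u_1,\dots,u_{n+1})$, where the $u_i$ are nonempty words.
\item[(II)] (Nagata--Higman theorem; see \cite{DF}.) There is a least integer $N(n)$ such that the identity $x^n=0$ implies $x_1\cdots x_{N(n)}=0$ in nonunital associative $K$-algebras. One has $N(1)=1$, $N(2)=3$, $N(3)=6$ (Dubnov; Higman \cite{Hi}) and $N(4)=10$ (Vaughan-Lee \cite{VL}). In general $n(n+1)/2\le N(n)\le n^2$ (Kuzmin \cite{Ku}, Razmyslov \cite{R}).
\item[(III)] (Procesi, Razmyslov, Formanek; see \cite{DF}.) If $|w|>N(n)$, then $\tr(w)\in(C_{nd})_+^2$. For $d$ large, $C_{nd}$ has a minimal generator of degree $N(n)$.
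\item[(IV)] The minimal generators of $C_{3d}$ of degree $6$ form the $GL_d$-module $W_d(3,3)\oplus W_d(3,1^3)$ (Abeasis--Pittaluga \cite{AP}). By the hook formula their number is
\[
\gamma_d=\frac{(d-1)d^2(d+1)^2(d+2)}{144}+10\binom{d+2}{6}.
\]
The algebra $C_{42}$ has a minimal generator of degree $10$ (Drensky--Sadikova \cite{DS}).
\end{enumerate}
Kuzmin conjectured that $N(n)=n(n+1)/2$. The upper bound was recently lowered to $n^2-2$ for $n\ge3$ by Goel \cite{G}; we do not need this.

\subsection*{Best previous results on relations}
The presentation (I) has infinitely many generators and relations. The following is known about finite presentations.

\begin{itemize}
\item Drensky \cite{Dr} found the relations of $C_{2d}$ for all $d$.
\item The algebra $C_{32}$ has one relation, of degree $12$. It was found by Nakamoto \cite{N} and, in a much simpler form, by Aslaksen, Drensky and Sadikova \cite{ADS}.
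\item Benanti and Drensky \cite{BD} found the relations of $C_{3d}$ of the lowest degree, which is $7$ for $d\ge3$, and those of degree $8$ for $d=3$.
\item Hoge \cite{Ho} computed a minimal presentation of $C_{33}$ and found $r(3,3)=12$. He conjectured that $r(n,d)\le n(n+1)$ for all $n$ and $d$.
\item Eshmatov, Garc\'ia-Mart\'inez and Turdibaev \cite{EGT} computed the relations of $C_{42}$ and found $r(4,2)=20$.
\item In general, a theorem of Derksen \cite{De} gives $r(n,d)\le(d-1)n^4+(3-d)n^2-1$ for $d\ge2$; see \cite[\S3]{Ho}. For $n=3$ this is $72d-55$. A polarization argument like Snowden's for finite groups \cite{Sn} can remove the dependence on $d$, but the resulting bound has order $n^6$.
\end{itemize}
To my knowledge, $r(3,d)$ was not known for any $d\ge4$.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] The commutative algebra $C_{3d}$ is presented by the generators $\Tr(w)$, for cyclic words with $1\le|w|\le12$, and the relations
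\[
F_4(u_1,u_2,u_3,u_4)=0,
\]
where $u_1,\dots,u_4$ are nonempty words with
\[
|u_1|=1,\qquad |u_1u_2|\le3,\qquad |u_1u_2u_3|\le6,\qquad |u_1u_2u_3u_4|\le12 .
\]
Rewritten in any minimal homogeneous generating set, these relations generate the ideal of all relations among that set.
\item[(ii)] We have $r(3,d)=12$. There are at least $\binom{\gamma_d+1}{2}$ minimal relations of degree $12$.
\end{enumerate}
\end{mainthm}

Thus Hoge's conjecture holds for $n=3$. The count in (ii) is $1$ for $d=2$ and $55$ for $d=3$. These are exactly the numbers of relations of degree $12$ in \cite{ADS} and \cite{Ho}.

\begin{mainthm}\label{B}
Define $s_1=2$ and $s_n=\max\{2N(n),\ s_{n-1}+N(n)-1\}$. Then $r(n,d)\le s_n$ for all $n$ and $d$. In particular,
\[
r(3,d)\le12,\qquad r(4,d)\le21,\qquad r(n,d)\le\frac{n(n-1)(2n+5)}{6}\quad(n\ge4).
\]
\end{mainthm}

The relation of \cite{ADS} expresses the square of the generator of top degree through the other generators. The next theorem extends this to all $n$ and $d$.

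\begin{mainthm}\label{C}
Let $n\ge2$, and let $y_1,\dots,y_\gamma$ be the elements of degree $N(n)$ in a minimal homogeneous generating set of $C_{nd}$. For each $i\le j$ there is a homogeneous relation
\[
y_iy_j=\text{a linear combination of products of at least three generators}.
\]
These $\binom{\gamma+1}2$ relations are linearly independent in $\Rel(C_{nd})$.
\end{mainthm}

\begin{maincor}\label{D}
For all $d\ge2$ we have $20\le r(4,d)\le21$. For $n\ge2$ and $d$ large we have $r(n,d)\ge2N(n)\ge n(n+1)$. Hence Hoge's conjecture for a given $n$ implies Kuzmin's conjecture for that $n$.
\end{maincor}

The presentation in Theorem \ref{A} is optimal in degree, but it is not irredundant. Hoge's conjecture is not settled here for $n\ge4$.

\subsection*{Method}
We use induction on the size of the matrices. The identities for size $n-1$ allow us to shorten $n$ of the $n+1$ arguments of $F_{n+1}$. In high degree the last argument is then long enough to contain a second Cayley--Hamilton identity. Exchanging the two identities shows that no new relation arises.

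This exchange is analogous to Derksen's argument for finite groups \cite{De}, which uses that an ideal annihilates its Koszul homology. The algebra $U$ of Section \ref{model} is a known object: it is the stable form of the algebras of symmetric tensors over $A$, whose relation to matrix invariants is developed by Vaccarino \cite{Va}. We prove the properties of $U$ that we need.

\section{Minimal relations from a nonminimal presentation}

The following lemma is standard.

\begin{lemma}\label{minimal}
Let $R$ be a polynomial algebra on variables of positive degree, finitely many in each degree. Let $R\to C_{nd}$ be a graded surjection with kernel $J$. Then
\[
\Rel(C_{nd})\cong (J\cap R_+^2)/R_+J=\ker\bigl(J/R_+J\to R_+/R_+^2\bigr).
\]
\end{lemma}

\begin{proof}
Lift the minimal generators to homogeneous elements $y_j\in R$. Choose homogeneous $z_i\in J$ whose classes form a basis of $(J+R_+^2)/R_+^2$. The $y_j$ and $z_i$ together give a basis of $R_+/R_+^2$, so they generate $R$ freely. Identify $S$ with $K[y]$. Then $R=S\oplus(z)$ and $J=\mathfrak a\oplus(z)$, and $\mathfrak a\subset S_+^2$ by minimality. Therefore
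\[
J\cap R_+^2=\mathfrak a\oplus R_+(z),\qquad R_+J=S_+\mathfrak a\oplus R_+(z).\qedhere
\]
\end{proof}

From now on $d$ is fixed. Put $\m=T_+$ and $Z=\m/\m^2$. The classes of the $\Tr(w)$, for cyclic words $w$, form a basis of $Z$.

\section{A model for the relations}\label{model}

Let $P_k=\Sym^k(B)$ and $U=\bigoplus_{k\ge0}P_k$. Write $[a]\in P_1$ for the element $a\in B$, and denote the commutative product of $U$ by juxtaposition. Thus $[a]^k\in P_k$, while $[a^k]\in P_1$. The powers $[a]^k$ span $P_k$. For words $u_i$, the \emph{degree} of $[u_1]\cdots[u_k]$ is $\sum|u_i|$. For $k\ge1$ define a linear map $\sigma:P_k\to B$ by
\[
\sigma([a_1]\cdots[a_k])=\frac1{k!}\sum_{\tau\in S_k}a_{\tau(1)}\cdots a_{\tau(k)}.
\]
It preserves degree, and $\sigma([a]^k)=a^k$. The next fact is well known.

\begin{lemma}\label{powers}
The span $\sigma(P_n)$ of the $n$-th powers in $B$ contains every word of length at least $N(n)$.
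\end{lemma}

\begin{proof}
This is clear for $n=1$. Let $n\ge2$ and $a,b\in B$, and put $h=\sum_{i=1}^{n-1}a^iba^{n-i}$. Then
\begin{align*}
n\,\sigma([a]^{n-1}[ab])&=h+a^nb,\\
n\,\sigma([a]^{n-1}[ba])&=h+ba^n,\\
n(n-1)\,\sigma([a]^{n-2}[a^2][b])&=(n-2)h+(n-1)(a^nb+ba^n).
\end{align*}
Multiplying the sum of the first two lines by $n-1$ and subtracting the third gives $nh$. So $h$, $a^nb$ and $ba^n$ lie in $\sigma(P_n)$. Thus $\sigma(P_n)$ is an ideal, and (II) applies to $B/\sigma(P_n)$.
\end{proof}

\subsection*{A second product}
Define a bilinear product $*$ on $U$ by
\[
([a_1]\cdots[a_k])*([b_1]\cdots[b_l])=
\sum_{\mu}\ \prod_{(i,j)\in\mu}[a_ib_j]\prod_{i\text{ unmatched}}[a_i]\prod_{j\text{ unmatched}}[b_j].
\]
Here $\mu$ runs over all partial matchings between $\{1,\dots,k\}$ and $\{1,\dots,l\}$, including the empty one. There are $\binom kj\binom lj j!$ matchings of size $j$. Hence, for formal power series $\alpha,\beta$ with coefficients in $B$ and no constant term,
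\begin{equation}\label{exp}
e^{[\alpha]}*e^{[\beta]}=e^{[\alpha+\beta+\alpha\beta]},
\end{equation}
where the exponentials are taken in the commutative product. The operation $\alpha+\beta+\alpha\beta$ is associative. Comparing coefficients in the two bracketings of $e^{[t_1a]}*e^{[t_2b]}*e^{[t_3c]}$ shows that $*$ is associative. Its unit is $1\in P_0$.

For $b\in B$, let $L_b$ and $R_b$ be the derivations of the commutative algebra $U$ given by $L_b[a]=[ba]$ and $R_b[a]=[ab]$. They preserve each $P_k$, and
\begin{equation}\label{mult}
[b]*f=[b]f+L_bf,\qquad f*[b]=[b]f+R_bf.
\end{equation}
By \eqref{mult} and induction on $k$, the space $P_1$ generates the algebra $(U,*)$. Also $P_k*P_l\subset\bigoplus_{j\ge\max(k,l)}P_j$. So $U_{>n}=\bigoplus_{k>n}P_k$ is a two-sided ideal of $(U,*)$.

For $n\ge1$ put
\[
V_n=U_{>0}*U_{>n}+U_{>n}*U_{>0}=P_1*U_{>n}+U_{>n}*P_1.
\]
The two expressions agree because $P_1$ generates $U$ and $U_{>n}$ is an ideal. Our main objects are the graded spaces
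\[
Q_n=U_{>n}/V_n,\qquad D_n=P_n\Big/\sum_{b\in B}(L_bP_n+R_bP_n).
\]
By \eqref{mult}, the projection $U_{>n}\to P_{n+1}$ maps $V_n$ onto $\sum_b(L_bP_{n+1}+R_bP_{n+1})$. It therefore induces an isomorphism
\begin{equation}\label{QD}
Q_n/(\text{image of }U_{>n+1})\cong D_{n+1}.
\end{equation}

\subsection*{The map to trace identities}
Define a linear map $F:U\to T$ by $F(1)=1$ and $F([a_1]\cdots[a_k])=F_k(a_1,\dots,a_k)$. In a permutation of $b,a_1,\dots,a_k$, the symbol $b$ is either fixed or immediately precedes some $a_i$ in its cycle. This gives
\begin{equation}\label{rec}
F([b]f)=\Tr(b)F(f)-F(L_bf).
\end{equation}
Equivalently, $F([b]*f)=F([b])F(f)$. Since $P_1$ generates $U$, the map $F:(U,*)\to T$ is an algebra homomorphism.

By (I) and \eqref{rec}, $F(U_{>n})$ lies in $J_n$ and generates it. Hence $F(V_n)\subset\m J_n$, and $F$ induces a surjection $Q_n\to J_n/\m J_n$. Let $\pi_n$ be the composite
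\[
\pi_n:\ Q_n\twoheadrightarrow J_n/\m J_n\longrightarrow Z .
\]
Only the permutations with a single cycle contribute modulo $\m^2$. So
\begin{equation}\label{linear}
\pi_n(f[c])=(-1)^kk!\,\Tr(\sigma(f)c)\qquad(f\in P_k,\ k\ge n,\ c\in B).
\end{equation}
By Lemma \ref{minimal}, $\Rel(C_{nd})$ is a graded quotient of $\ker\pi_n$. We record this as follows.

\begin{lemma}\label{criterion}
If $\pi_n$ is injective in degree $m$, then $C_{nd}$ has no minimal relation of degree $m$.\qed
\end{lemma}

\section{Shortening and exchange}

In this section $\equiv$ denotes congruence in $U$ modulo $V_n$. By \eqref{mult},
\begin{equation}\label{basic}
L_bg\equiv-[b]g\equiv R_bg\qquad(g\in U_{>n},\ b\in B).
\end{equation}

\begin{lemma}[Shortening]\label{short}
Let $E\subset P_n$ be a set of homogeneous elements whose classes span $D_n$. Then $Q_n$ is spanned by the classes of the elements $f[w]$, where $f\in E$ and $w$ is a nonempty word.
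\end{lemma}

\begin{proof}
By \eqref{basic}, for $k>n$ each element of $P_{k+1}$ is congruent to an element of $P_k$. So $Q_n$ is spanned by the elements $h[w]$, with $h\in P_n$ homogeneous and $w$ a nonempty word.

Let $g=[a_1]\cdots[a_n]$, where $a_1,\dots,a_n$ are nonempty words, and let $b,c$ be nonempty words. By \eqref{basic},
\[
L_b(g[c])\equiv-g[b][c]\equiv R_c(g[b]).
\]
Cancelling the common term $g[bc]$ gives $(L_bg)[c]\equiv(R_cg)[b]$. Let $g_i$ be $g$ with the factor $[a_i]$ omitted. We can read this congruence in two ways:
\begin{equation}\label{move}
(L_bg)[c]\equiv\sum_i\bigl(g_i[b]\bigr)[a_ic],\qquad
(R_cg)[b]\equiv\sum_i\bigl(g_i[c]\bigr)[ba_i].
\end{equation}
Here $g_i[b]$ and $g_i[c]$ lie in $P_n$. Their degrees are smaller than those of $L_bg$ and $R_cg$ respectively.

Now use induction on $\deg h$. Write $h$ as a linear combination of elements of $E$ and elements $L_bg$, $R_cg$, all of degree $\deg h$. By \eqref{move}, the contributions of the $L_bg$ and $R_cg$ to $h[w]$ are congruent to sums of elements $h'[w']$ with $\deg h'<\deg h$. The induction hypothesis applies to these.
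\end{proof}

\begin{lemma}[Exchange]\label{exchange}
For $f,g\in P_n$ and $p,q\in A$,
\[
f\,[\,p\,\sigma(g)\,q\,]\equiv g\,[\,q\,\sigma(f)\,p\,].
\]
\end{lemma}

\begin{proof}
We first prove the case $q=1$:
\begin{equation}\label{oneside}
f[p\,\sigma(g)]\equiv g[\sigma(f)p].
\end{equation}
By linearity we may take $f=[a]^n$ and $g=[b]^n$, and either $p\in B$ or $p=1$. Let $s,t$ be central indeterminates, and put
\[
\alpha=sa,\qquad\beta=tb,\qquad\delta=\alpha+\beta+\alpha\beta.
\]
Differentiating \eqref{exp} in each argument in the direction $z\in B[[s,t]]$ gives
\[
(e^{[\alpha]}[z])*e^{[\beta]}=e^{[\delta]}[z(1+\beta)],\qquad
e^{[\alpha]}*(e^{[\beta]}[z])=e^{[\delta]}[(1+\alpha)z].
\]
Hence, for every $y\in B[[s,t]]$,
\begin{equation}\label{two}
\bigl(e^{[\alpha]}[y(1+\beta)^{-1}]\bigr)*e^{[\beta]}
=e^{[\alpha]}*\bigl(e^{[\beta]}[(1+\alpha)^{-1}y]\bigr),
\end{equation}
since both sides equal $e^{[\delta]}[y]$. We compare the coefficients of $s^nt^n$.

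\emph{Case $p\in B$.} Take $y=p$. On the left of \eqref{two}, the coefficient of $s^n$ in the first factor is $[a]^n[p(1+tb)^{-1}]/n!$. It lies in $U_{>n}[[t]]$, so modulo $V_n$ we may replace the factor $e^{[\beta]}$ by $1$. The coefficient of $s^nt^n$ on the left is thus congruent to $(-1)^n[a]^n[pb^n]/n!$. In the same way, the coefficient on the right is congruent to $(-1)^n[b]^n[a^np]/n!$. This proves \eqref{oneside}.

\emph{Case $p=1$.} Take $y=\delta$. Then
\[
y(1+\beta)^{-1}=\alpha+\beta(1+\beta)^{-1},\qquad
(1+\alpha)^{-1}y=\beta+(1+\alpha)^{-1}\alpha .
\]
The first summands, $\alpha$ and $\beta$, each contribute $n\,([a]^n*[b]^n)/(n!)^2$ to the coefficient of $s^nt^n$ on their side of \eqref{two}. These contributions cancel. By the argument of the previous case, the second summands contribute, modulo $V_n$,
\[
(-1)^{n-1}[a]^n[b^n]/n!\qquad\text{and}\qquad(-1)^{n-1}[b]^n[a^n]/n! .
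\]
This proves \eqref{oneside} for $p=1$.

It remains to treat $q\in B$. Put $\partial=L_q-R_q$. Then $\sigma(\partial g)=q\sigma(g)-\sigma(g)q$, so
\[
p\,\sigma(g)\,q=pq\,\sigma(g)-p\,\sigma(\partial g).
\]
Let $v=\sigma(f)p\in B$. Applying \eqref{oneside} to both terms gives
\[
f[p\,\sigma(g)\,q]\equiv g[vq]-(\partial g)[v].
\]
By \eqref{basic} we have $\partial(g[v])\equiv0$, that is, $-(\partial g)[v]\equiv g[qv-vq]$. So the right side is congruent to $g[qv]$, as claimed.
\end{proof}

\section{The upper bound}

\begin{proposition}\label{DtoQ}
Suppose that $D_n$ vanishes in all degrees greater than $\ell$. Then $\pi_n$ is injective in every degree
\[
m>\max\{2N(n),\ \ell+N(n)-1\}.
\]
\end{proposition}

\begin{proof}
Write $N=N(n)$. For each word $u$ of length $N$, use Lemma \ref{powers} to choose $g_u\in P_n$ of degree $N$ with $\sigma(g_u)=u$. For a word $w$ of length $m$, write $w=uv$ with $|u|=N$, and let
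\[
\varepsilon(w)=\text{the class of }g_u[v]\text{ in }Q_n .
\]

\emph{The elements $\varepsilon(w)$ span $(Q_n)_m$.} By Lemma \ref{short}, $(Q_n)_m$ is spanned by elements $f[w']$ with $\deg f\le\ell$. Then $|w'|\ge m-\ell\ge N$. Write $w'=pu$ with $|u|=N$. By Lemma \ref{exchange},
\[
f[w']=f[p\,\sigma(g_u)]\equiv g_u[\sigma(f)p].
\]
The class of the right side is a linear combination of the $\varepsilon(w)$.

\emph{The element $\varepsilon(w)$ depends only on the cyclic word $w$.} Suppose that $w=u\,p\,u'q$ with $|u|=|u'|=N$, where $p$ and $q$ may be empty. By Lemma \ref{exchange},
\[
g_u[p\,u'q]=g_u[p\,\sigma(g_{u'})\,q]\equiv g_{u'}[q\,u\,p].
\]
So $\varepsilon(u\,p\,u'q)=\varepsilon(u'q\,u\,p)$. Since $m\ge2N+1$, every word of length $m$ has such a factorization with $|p|=0$ and another with $|p|=1$. Thus $\varepsilon$ is invariant under rotation by $N$ letters and by $N+1$ letters. It is therefore invariant under rotation by one letter.

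It follows that $\varepsilon$ defines a linear surjection $Z_m\to(Q_n)_m$. By \eqref{linear}, $\pi_n\circ\varepsilon$ is multiplication by $(-1)^nn!$. Hence $\pi_n$ is injective in degree $m$.
\end{proof}

\begin{proposition}\label{QtoD}
If $m>N(n+1)$ and $\pi_n$ is injective in degree $m$, then $D_{n+1}$ vanishes in degree $m$.
\end{proposition}

\begin{proof}
Write a word of length $m$ as $uc$, where $c$ is a letter. By Lemma \ref{powers}, $u=\sigma(g)$ for some $g\in P_{n+1}$ of degree $m-1$. Then $g[c]\in U_{>n+1}$, and by \eqref{linear} $\pi_n(g[c])$ is a nonzero multiple of $\Tr(uc)$. So in degree $m$ the image of $U_{>n+1}$ in $Q_n$ maps onto $Z_m$. As $\pi_n$ is injective in this degree, that image is all of $(Q_n)_m$. Now apply \eqref{QD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\ell_1=1$ and $\ell_n=\max\{N(n),s_{n-1}\}$ for $n\ge2$. Then
\[
s_n=\max\{2N(n),\ \ell_n+N(n)-1\}\qquad(n\ge1).
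\]
We claim that $D_n$ vanishes in degrees greater than $\ell_n$, and that $\pi_n$ is injective in degrees greater than $s_n$.

The first assertion holds for $n=1$, because $D_1=B/B^2$. By Proposition \ref{DtoQ}, the first assertion for $n$ implies the second for $n$. By Proposition \ref{QtoD}, the second for $n$ implies the first for $n+1$. This proves the claim, and Lemma \ref{criterion} gives $r(n,d)\le s_n$.

The values of $N(n)$ in (II) give
\begin{equation}\label{table}
\begin{array}{c|cccc}
n&1&2&3&4\\ \hline
N(n)&1&3&6&10\\
\ell_n&1&3&6&12\\
s_n&2&6&12&21
\end{array}
\end{equation}
Finally, put $b_n=\sum_{k=1}^n(k^2-1)=n(n-1)(2n+5)/6$. We have $s_4\le b_4=26$. For $n\ge5$,
\[
b_n-2n^2=n(2n+1)(n-5)/6\ge0 .
\]
Using $N(n)\le n^2$ and induction, $s_n\le\max\{2n^2,\ b_{n-1}+n^2-1\}=b_n$.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem \ref{C}]
Write $C=C_{nd}$ and $N=N(n)$. By (II), $N>n$. In this proof $\equiv$ denotes congruence modulo $C_+^3$.

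Let $a\in B$, and let $v$ be a word of length $N$. The Cayley--Hamilton theorem gives
\[
\tr(a^nv)=\sum_{i=1}^n(-1)^{i-1}e_i(a)\tr(a^{n-i}v),
\]
where $e_i(a)\in C_+$ is the $i$-th elementary symmetric function of the eigenvalues of $a$. For $i<n$ we have $\tr(a^{n-i}v)\in C_+^2$ by (III). By Newton's formula, $(-1)^{n-1}e_n(a)-\frac1n\tr(a^n)\in C_+^2$. Hence $\tr(a^nv)\equiv\frac1n\tr(a^n)\tr(v)$. By Lemma \ref{powers} and linearity,
\begin{equation}\label{product}
\tr(uv)\equiv\tfrac1n\tr(u)\tr(v)\qquad\text{whenever }|u|=|v|=N .
\end{equation}

Let $H\subset S_{2N}$ be the group of permutations of positions that preserve $\tr(w)$ modulo $C_+^3$ for every word $w$ of length $2N$. It contains the long cycle $(1\,2\dots2N)$. By \eqref{product} it contains $c=(1\,2\dots N)$, and so also the conjugate $c'=(2\,3\dots N{+}1)$. Then it contains $cc'^{-1}=(1\ 2\ N{+}1)$. Conjugating this by $c'$ gives $(1\,3\,2)\in H$. The conjugates of $(1\,3\,2)$ by powers of the long cycle generate the alternating group, and the long cycle is odd. So $H=S_{2N}$.

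Thus $\tr(w)$ is congruent to the trace of the full symmetrization of $w$. By polarization, that trace is a linear combination of elements $\tr(x^{2N})$, with $x$ a linear form in $x_1,\dots,x_d$. Each $\tr(x^{2N})$ is a polynomial in $\tr(x),\dots,\tr(x^n)$. Since $2N>2n$, it lies in $C_+^3$. By \eqref{product}, we conclude that $\tr(u)\tr(v)\in C_+^3$ whenever $|u|=|v|=N$.

Modulo $C_+^2$, each $y_i$ is a linear combination of traces of words of length $N$. Hence $y_iy_j\in C_+^3$, which gives the stated relations. As elements of $S$, they have distinct monomials $y_iy_j$ as their quadratic parts, so they are linearly independent modulo $S_+^3$. Since $\mathfrak a\subset S_+^2$, we have $S_+\mathfrak a\subset S_+^3$. So they are linearly independent in $\mathfrak a/S_+\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
For $d\ge2$ the algebra $C_{42}$ is a graded retract of $C_{4d}$: set the other matrices equal to zero. By (IV), $C_{4d}$ therefore has a minimal generator of degree $10=N(4)$. Theorems \ref{C} and \ref{B} give $20\le r(4,d)\le21$.

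For $d$ large, (III) and Theorem \ref{C} give $r(n,d)\ge2N(n)$. By (II), $2N(n)\ge n(n+1)$. So if $r(n,d)\le n(n+1)$ for all $d$, then $N(n)=n(n+1)/2$.
\end{proof}

\section{The presentation for $3\times3$ matrices}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{B} gives $r(3,d)\le12$. Since $\gamma_d\ge1$ for $d\ge2$, part (ii) follows from (IV) and Theorem \ref{C}.

For part (i), define sets of monomials in nonempty words:
\begin{align*}
E_1&=\{[u_1]:\ |u_1|=1\},\\
E_2&=\{[u_1][u_2]:\ |u_1|=1,\ |u_1u_2|\le3\},\\
E_3&=\{[u_1][u_2][u_3]:\ |u_1|=1,\ |u_1u_2|\le3,\ |u_1u_2u_3|\le6\}.
\end{align*}
The set $E_1$ spans $D_1$. Suppose that $E_k$ spans $D_k$, where $k=1$ or $2$. By Lemma \ref{short} and \eqref{QD}, the elements $f[w]$ with $f\in E_k$ span $D_{k+1}$. Those of degree greater than $\ell_{k+1}$ vanish there, and $\ell_2=3$, $\ell_3=6$ by \eqref{table}. So $E_{k+1}$ spans $D_{k+1}$.

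By Lemma \ref{short} again, $Q_3$ is spanned by the elements $f[u_4]$ with $f\in E_3$. Their images under $F$ span $J_3/\m J_3$. By the graded Nakayama lemma, $J_3$ is generated by the elements $F_4(u_1,u_2,u_3,u_4)$ that satisfy the first three conditions of the theorem.

Let $T'\subset T$ be the polynomial algebra on the $\Tr(w)$ with $|w|\le12$. By (III) it maps onto $C_{3d}$. Let $J'$ be the kernel. The space $T'_+/(T'_+)^2$ vanishes in degrees greater than $12$, and so does $\Rel(C_{3d})$. By Lemma \ref{minimal}, the same holds for $J'/T'_+J'$. Thus $J'$ is generated in degrees at most $12$. In those degrees $T'$ coincides with $T$, and $J'$ coincides with $J_3$. Hence $J'$ is generated by those of the above generators of $J_3$ that have degree at most $12$. This is the stated presentation.

Finally, let $C_{3d}=S/\mathfrak a$ be given by any minimal homogeneous generating set. Define $\rho:T'\to S$ by sending each $\Tr(w)$ to a homogeneous polynomial that represents $\tr(w)$. This map is compatible with the surjections onto $C_{3d}$. Since $S_+/S_+^2\cong(C_{3d})_+/(C_{3d})_+^2$, the map $\rho$ is onto by the graded Nakayama lemma. Therefore $\rho(J')=\mathfrak a$, and the rewritten relations generate $\mathfrak a$.
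\end{proof}

\begin{thebibliography}{EGT}

\bibitem[AP]{AP} S. Abeasis, M. Pittaluga, \emph{On a minimal set of generators for the invariants of $3\times3$ matrices}, Comm. Algebra 17 (1989), 487--499.

\bibitem[ADS]{ADS} H. Aslaksen, V. Drensky, L. Sadikova, \emph{Defining relations of invariants of two $3\times3$ matrices}, J. Algebra 298 (2006), 41--57; arXiv:math/0405389.

\bibitem[BD]{BD} F. Benanti, V. Drensky, \emph{Defining relations of minimal degree of the trace algebra of $3\times3$ matrices}, J. Algebra 320 (2008), 756--782.

\bibitem[De]{De} H. Derksen, \emph{Degree bounds for syzygies of invariants}, Adv. Math. 185 (2004), 207--214.

\bibitem[Dr]{Dr} V. Drensky, \emph{Defining relations for the algebra of invariants of $2\times2$ matrices}, Algebr. Represent. Theory 6 (2003), 193--214.

\bibitem[DF]{DF} V. Drensky, E. Formanek, \emph{Polynomial Identity Rings}, Birkh\"auser, Basel, 2004.

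\bibitem[DS]{DS} V. Drensky, L. Sadikova, \emph{Generators of invariants of two $4\times4$ matrices}, C. R. Acad. Bulgare Sci. 59 (2006), 477--484.

\bibitem[EGT]{EGT} F. Eshmatov, X. Garc\'ia-Mart\'inez, R. Turdibaev, \emph{Noncommutative Poisson structure and invariants of matrices}, Adv. Math. 469 (2025), 110212.

\bibitem[G]{G} D. Goel, \emph{Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\ge3$}, arXiv:2611.26641.

\bibitem[Hi]{Hi} G. Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. 52 (1956), 1--4.

\bibitem[Ho]{Ho} T. Hoge, \emph{A presentation of the trace algebra of three $3\times3$ matrices}, J. Algebra 358 (2012), 257--268; arXiv:1104.0904.

\bibitem[Ku]{Ku} E. N. Kuzmin, \emph{On the Nagata--Higman theorem} (Russian), in: Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975, 101--107.

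\bibitem[N]{N} K. Nakamoto, \emph{The structure of the invariant ring of two matrices of degree $3$}, J. Pure Appl. Algebra 166 (2002), 125--148.

\bibitem[P]{P} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem[R]{R} Yu. P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 723--756.

\bibitem[Sn]{Sn} A. Snowden, \emph{A remark on a conjecture of Derksen}, arXiv:1211.3483.

\bibitem[Va]{Va} F. Vaccarino, \emph{Generalized symmetric functions}, arXiv:math/0605443.

\bibitem[VL]{VL} M. Vaughan-Lee, \emph{An algorithm for computing graded algebras}, J. Symbolic Comput. 16 (1993), 345--354.

\end{thebibliography}

\end{document}
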